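\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbf{E}}
\newcommand{\prob}{\mathbf{P}}

\begin{document}
\title{Doubly exponential social learning on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Bayesian agents on a regular tree who each receive one private signal and then repeatedly observe their neighbors' actions. Kanoria and Tamuz (2013) conjectured that their error probability falls doubly exponentially over time. We prove this for every non-revealing signal distribution once the degree $d$ is large enough, and show that the error exponent grows like $(d/2+O(1))^t$. The reason is that agents stay responsive. Any sequence of actions can be triggered by a narrow majority of one's neighbors, so no sequence is persuasive enough to be imitated on its own. For smaller degrees, we obtain an exponential rate.
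\end{abstract}

\section{Introduction}

Since Gale and Kariv (2003), research on rational agents who repeatedly observe each other in a network has dealt mainly with two questions: whether these agents come to agree, and whether they agree on the right action. Both have fairly general answers. Much less is known about how long learning takes. To our knowledge, no rate of convergence has been proved even on an undirected regular tree.

The rate matters for the plausibility of the model, because Bayesian calculations get harder in every period. Kanoria and Tamuz (2013) showed that on a tree of degree $d$, the first $t$ actions can be computed with $2^{O(td)}$ operations. If the error probability $\delta_t$ falls doubly exponentially, that is, if $\log(1/\delta_t)$ grows geometrically, then an effort polylogarithmic in $1/\delta$ suffices to reach error $\delta$. For accurate binary signals and $d\ge5$, they proved such a rate on directed trees, and for non-Bayesian agents who follow the majority of their neighbors. For Bayesian agents on undirected trees they gave numerical evidence, and derived the rate from a conjecture that these agents do at least as well as majority followers.

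The difficulty is feedback. An agent who errs influences all her neighbors, whose mistakes are then correlated. Worse, an unusual sequence of actions may be read as overwhelming evidence. A neighbor who sees it imitates it and may pass it on, so that one accident creates a large and lasting region of mistakes. Each agent in that region behaves optimally, so individual optimality alone does not rule it out.

\medskip

To deal with this, we use an idea that has a parallel in L\'evy, P\k{e}ski and Vieille (2022), who study learning about a changing state. In their model, a population that remains responsive puts a cap on how informative its actions can be. Our state is fixed, but we find a similar cap and use it to obtain a positive result. If a narrow majority of her neighbors can push an agent into any sequence of actions, then no sequence carries much more evidence than any other. In turn, if all sequences carry similar evidence, no single neighbor dominates, and agents are still responsive in the next period.

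\medskip

We begin with what holds for small degrees. We adapt the steady-state argument of L\'evy, P\k{e}ski and Vieille to show that agents learn the state whenever the two signal distributions are at total variation distance more than about $4/d$. We then show that if $d\ge4$ and agents learn, they do so at least exponentially fast.

Our main result concerns large degrees. For every informative and non-revealing signal distribution, every $\eta>0$ and every large enough $d$,
\[
(1-\eta)\,\chi d\,\Big(\frac{d-1}{2}-\eta\Big)^{t-1}\le \log\frac1{\delta_t}\le (1+\eta)\,\chi d\,\Big(\frac d2+5\Big)^{t-1}\qquad\text{for all }t\ge1,
\]
where $\chi>0$ is the Chernoff information of an initial action. For binary symmetric signals with noise at most $1/4$, the required degree does not depend on the noise. This proves doubly exponential convergence for all but finitely many degrees, and makes the complexity bound of Kanoria and Tamuz unconditional for those degrees. For large even $d$, it also proves their comparison with majority followers at all late dates.

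We do not obtain everything they conjectured. Our degree threshold is far above five, and the comparison with majority followers remains open for odd $d$ and at early dates.

\medskip

The model is that of Gale and Kariv (2003), and the benchmark of copying an observed action is also used by Banerjee and Fudenberg (2004) and Rosenberg, Solan and Vieille (2009). Mossel, Sly and Tamuz (2014) prove learning on large undirected networks when private beliefs are atomless. Their proof is by compactness and gives no rate. H\k{a}z\l{}a et al.\ (2021) show that the agents' calculations are hard on general networks. Our Lemma \ref{cavity} is the dynamic cavity method of Kanoria and Montanari (2011), as applied to Bayesian agents by Kanoria and Tamuz (2013). The cap on evidence and its proof are new.

A separate stream of papers measures the speed of learning when agents get a fresh signal in every period (Harel et al., 2021; Huang, Strack and Tamuz, 2024; and recently Rospuskova, 2026, and Liu, 2026). These papers compare exponential rates with the rate under autarky. Here each agent has a single signal, and all later progress comes from the network.

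Section \ref{model} presents the model. Section \ref{small} covers small degrees and Section \ref{large} large ones. Section \ref{maj} turns to majority followers, and Section \ref{concl} concludes. The longer proofs are in the Appendix.

\section{The model}\label{model}

\subsection{States and actions}

The state $\theta\in\{-1,+1\}$ is drawn once, uniformly. Agents are the vertices of the infinite $d$-regular tree, with $d\ge3$. At each date $t\ge0$, agent $u$ takes an action $A_u(t)\in\{-1,+1\}$. We write $\prob_\theta$ and $\E_\theta$ for probabilities and expectations given the state.

\subsection{Timing}

Before date $0$, each agent receives a private signal. At each date $t$, she
\begin{enumerate}
\item observes the actions her neighbors took before $t$,
\item updates her belief by Bayes' rule,
\item takes the action most likely to equal $\theta$.
\end{enumerate}
Ties are broken by a rule that is common to all agents and depends only on one's own signal and past actions. Signals may include coin flips, so random tie-breaking is allowed. Strategies are then invariant under the automorphisms of the tree, and the error probability
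\[
\delta_t:=\prob(A_u(t)\ne\theta)
\]
does not depend on $u$.

\subsection{Private signals}

Given $\theta$, signals are i.i.d.\ with law $\mu_\theta$.

\begin{assumption}
The laws $\mu_+$ and $\mu_-$ are distinct and mutually absolutely continuous.
\end{assumption}

Let $\ell:=\log(d\mu_+/d\mu_-)$. It may have atoms and may be unbounded. Let $q_\theta$ be the law of the initial action in state $\theta$. Both $q_+$ and $q_-$ have full support, and $q_+(1)>q_-(1)$. Hence
\[
g:=\min_y\Big|\log\frac{q_+(y)}{q_-(y)}\Big|>0,\qquad
\chi:=-\log\min_{\lambda\in[0,1]}\sum_y q_+(y)^\lambda q_-(y)^{1-\lambda}>0 .
\]
Fix $L\ge1$ such that, for each action $y$ and each state $\theta$,
\begin{equation}\label{defL}
\prob_\theta\big(A_u(0)=y,\ |\ell|\le L\big)\ge e^{-L}.
\end{equation}
Then $g\le|\log(q_+(y)/q_-(y))|\le L$ for both $y$. Our degree thresholds depend on the signals only through
\[
M:=\max(L/g,\,L/\chi)\ge1 .
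\]

\paragraph{Remark} For binary symmetric signals with noise $\varepsilon\le1/4$, one can take $L=\log(1/\varepsilon)$. As $\varepsilon\to0$, $L/g\to1$ and $L/\chi\to2$. So $M$ is bounded on this family.

\subsection{The value of imitation}

Let $D_u(t):=|\E[\theta\mid\text{the information of $u$ at date $t$}]|$ be the confidence of agent $u$.

\begin{lemma}\label{copy}
If $u$ and $v$ are neighbors, then
\[
\delta_t-\delta_{t+1}=\E\big[D_u(t+1)\,\mathbf 1\{A_u(t+1)\ne A_v(t)\}\big].
\]
\end{lemma}

\begin{proof}
Copying $A_v(t)$ has error probability $\delta_t$. Given the information of $u$, it is worse than $A_u(t+1)$ by $D_u(t+1)$ when the two actions differ, and equally good otherwise.
\end{proof}

In particular, $\delta_t$ is nonincreasing.

\section{Small degrees}\label{small}

The results of this section do not need $d$ to be large. They use one fact about trees: given the state, the actions at a fixed date form a factor of i.i.d., that is, an invariant function of independent signals.

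\subsection{Learning in the long run}

The gains in Lemma \ref{copy} are summable, so in the long run an agent gains nothing over copying. As in Theorem 3 of L\'evy, P\k{e}ski and Vieille (2022), this constrains what she can learn from a divided sample. On a tree, divided samples are too common for this to be consistent with partial learning, unless very little is learned.

\begin{proposition}\label{learn}
If $\|\mu_+-\mu_-\|_{TV}>4(d-1)/(d-2)^2$, then $\delta_t\to0$.
\end{proposition}

\begin{proof}
Let $\Delta:=1-2\lim_t\delta_t$. Then $\Delta\ge1-2\delta_0=\|\mu_+-\mu_-\|_{TV}$. Suppose $\Delta<1$.

Let $F_t$ be the fraction of the neighbors of $u$ who play $+1$ at date $t$. If $0<F_t<1$, then $u$ disagrees with one of them at $t+1$. By Lemma \ref{copy}, for each $y\in(0,1)$,
\[
\tfrac12\,|\prob_+(F_t=y)-\prob_-(F_t=y)|\le\E\big[D_u(t+1)\mathbf 1\{F_t=y\}\big]\le d(\delta_t-\delta_{t+1})\to0 .
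\]
Along a subsequence, the laws of $F_t$ in the two states converge to limits that agree on $(0,1)$ and whose means differ by $\Delta$. So there is a law $\nu$, with mean $m$, such that both limits put weight $1-\Delta$ on $\nu$. The remaining weight $\Delta$ is on $1$ in state $+1$, and on $0$ in state $-1$. The limiting error probabilities in the two states are $w_+=(1-\Delta)(1-m)$ and $w_-=(1-\Delta)m$. The limiting variances of $F_t$ are at least $\Delta(1-m)w_+$ and $\Delta mw_-$.

Backhausz, Szegedy and Vir\'ag (2015) prove that, for a factor of i.i.d.\ on the $d$-regular tree, correlations at distance $k$ are at most $(k+1-2k/d)(d-1)^{-k/2}$. With $k=2$, this bounds the variance in state $\theta$ by $\kappa w_\theta(1-w_\theta)$, where $\kappa:=4(d-1)/d^2$. Hence
\[
\Delta(1-m)\le\kappa(1-w_+)\quad\text{and}\quad\Delta m\le\kappa(1-w_-).
\]
If some $w_\theta$ is zero, the corresponding inequality is trivial. Adding the two gives $\Delta\le\kappa(1+\Delta)$, that is, $\Delta\le4(d-1)/(d-2)^2$. This is a contradiction.
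\end{proof}

Proposition \ref{learn} allows atoms, which the theorem of Mossel, Sly and Tamuz (2014) excludes.

\subsection{A first rate}

An agent can also copy the majority of her neighbors. When mistakes are rare, few agents have several mistaken neighbors, and this gives a rate.

\begin{proposition}\label{expo}
If $d\ge4$ and $\delta_t\to0$, then for each $\varepsilon>0$ and all large $t$,
\[
\delta_{t+1}\le(1+\varepsilon)\,\delta_t/\lfloor d/2\rfloor .
\]
\end{proposition}

The proof is in Appendix \ref{appA}. A doubly exponential rate needs much more. Several neighbors must err together with a probability close to a power of $\delta_t$, even though they have all been watching the same agent.

\section{Large degrees: the speed of learning}\label{large}

We first describe what an agent infers from a neighbor. We then cap these inferences, and derive the rate.

\subsection{Records and evidence}

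A \emph{record} of date $t$ is a sequence of actions $\rho=(\rho_0,\dots,\rho_t)$. We write $\rho^s:=(\rho_0,\dots,\rho_s)$.

Take neighbors $u$ and $v$, and replace $u$ by a dummy who plays a fixed sequence $\sigma=(\sigma_0,\dots,\sigma_{t-1})$, which we call the \emph{input}. All agents on the side of $v$ keep their strategies.\footnote{Strategies are extended in any invariant way to histories of probability zero. Theorem \ref{cap} shows that this choice plays no role for large $d$.} Let $Q_\theta(\rho\mid\sigma)$ be the probability that $v$ then plays $\rho$ in state $\theta$. It is the same for all ordered pairs of neighbors. The \emph{evidence} and the \emph{price} of $\rho$ are
\[
e(\rho\mid\sigma):=\log\frac{Q_+(\rho\mid\sigma)}{Q_-(\rho\mid\sigma)},\qquad
c(\rho\mid\sigma):=-\log Q_{-\rho_t}(\rho\mid\sigma).
\]
The price measures how unlikely a record is in the state where its last action is wrong. Set $n:=d-1$.

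\begin{lemma}[Kanoria and Tamuz, 2013]\label{cavity}
Let $t\ge0$.
\begin{enumerate}
\item An agent with signal $x$ and record $\sigma$, whose neighbors have records $\rho^{(1)},\dots,\rho^{(d)}$ of date $t$, has log-likelihood ratio
\[
\Lambda=\ell(x)+\sum_{k=1}^d e(\rho^{(k)}\mid\sigma^{t-1}).
\]
At date $t+1$ she plays its sign if it is nonzero.
\item For records $\sigma$ of date $t+1$ and $\tau$ of date $t$,
\begin{equation}\label{rec}
Q_\theta(\sigma\mid\tau)=\sum_{\rho^{(1)},\dots,\rho^{(n)}}\ \int\mathbf 1_\sigma\,\mu_\theta(dx)\prod_{k=1}^nQ_\theta(\rho^{(k)}\mid\sigma^{t-1}),
\end{equation}
where $\mathbf 1_\sigma$ indicates that the signal $x$ and the neighbors' records $\tau,\rho^{(1)},\dots,\rho^{(n)}$ lead the agent to play $\sigma$.
\item Two neighbors have records $\sigma$ and $\rho$ of date $t$ with probability $Q_\theta(\sigma\mid\rho^{t-1})\,Q_\theta(\rho\mid\sigma^{t-1})$ in state $\theta$.
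\end{enumerate}
\end{lemma}

\begin{proof}
Fix an agent's signal and candidate records for her neighbors. These determine her own record $\sigma$. By induction on the date, the candidate records occur if and only if each of them occurs in its branch when she is replaced by a dummy playing $\sigma$. Different branches use disjoint sets of signals, so the probabilities multiply. This gives the first two parts. The third is the same argument applied to the two sides of an edge.
\end{proof}

In \eqref{rec}, we call the neighbor who plays $\tau$ the \emph{parent} and the other $n$ neighbors the \emph{children}.

\subsection{Individual behavior: a responsiveness result}

Let $a_t$ and $b_t$ be the lowest and the highest price over all records of date $t$ and all inputs.

\begin{theorem}\label{cap}
For each $z\in(0,\frac1{10}]$ there is $d_0=d_0(M,z)$ such that the following holds for all $d\ge d_0$ and $t\ge1$. Every record of date $t$ has positive probability under every input, in both states. Moreover, $b_t\le(1+z)a_t$, and for all $\rho$ and $\sigma$,
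\[
(1-z)\,a_t\le\rho_t\,e(\rho\mid\sigma)\le(1+z)\,a_t .
\]
\end{theorem}

Thus a record is evidence for its last action, and all records carry nearly the same weight. Unless her own signal is extreme, an agent follows any clear majority of her neighbors, whatever they or she did before.

\begin{proof}[Intuition and proof outline]
An agent errs when the evidence of her mistaken neighbors outweighs that of the others. This takes about half of them, and a Chernoff bound gives $a_{t+1}\ge(n/2-O(1))a_t$.

Conversely, her children can steer her along any record, and make her last action wrong by a narrow margin. Steering at earlier dates costs little, because prices grow fast. This gives $b_{t+1}\le(n/2+O(1))b_t$.

These two bounds are not enough. They allow $b_t/a_t$ to grow by a factor $1+O(1/d)$ in each period, until one neighbor outweighs all the others. We need a force that pulls the ratio back.

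That force comes from responsiveness. Steering does not take all the children, so a fixed fraction of them are free to play the cheapest record available. One obstacle remains: their input is the agent's own record, and cheap records might exist only for special inputs. So we proceed in two periods. First, whatever her parent does, an agent can be steered into the special input. Hence every input admits a fairly cheap record at the next date. Second, these records can be used by the free children of an agent with an arbitrary record. Every price then inherits a fixed share of the discount, which outweighs the drift when $d$ is large. The proof is in Appendix \ref{appB}.
\end{proof}

\subsection{Error probabilities}

\begin{theorem}\label{rate}
For each $\eta\in(0,1)$ there is $d_0=d_0(M,\eta)$ such that, for all $d\ge d_0$ and $t\ge1$,
\[
(1-\eta)\,\chi d\,\Big(\frac{d-1}{2}-\eta\Big)^{t-1}\le \log\frac1{\delta_t}\le (1+\eta)\,\chi d\,\Big(\frac d2+5\Big)^{t-1}.
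\]
\end{theorem}

The proof is in Appendix \ref{appC}. An agent who saw every signal within distance $t$ would have an exponent of order $(d-1)^t$. Observing actions instead of signals therefore costs about a factor of two per period, and no more.

\begin{corollary}
Let $d\ge\max(d_0(M,\frac12),4M)$.
\begin{enumerate}
\item With finitely many signals, agents reach error $\delta$ using a number of operations polylogarithmic in $1/\delta$.
\item Let $N\ge3$ and $t=1+\lceil\log\log N/\log(d/2-1)\rceil$. On any $d$-regular graph with $N$ agents and girth above $2t+1$, all agents play $\theta$ at date $t$ with probability at least $1-1/N$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $\chi d\ge d/M\ge4$, Theorem \ref{rate} gives $\log(1/\delta_t)\ge2(d/2-1)^{t-1}$. So error $\delta$ is reached after $O(\log\log(1/\delta))$ periods, and iterating \eqref{rec} up to date $t$ takes $2^{O(td)}$ operations. For the second part, an action at date $t$ depends only on the ball of radius $t$, which is a tree. Each agent thus errs with probability at most $N^{-2}$.
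\end{proof}

\section{Comparison to majority dynamics}\label{maj}

Under majority dynamics, agents take the same initial actions. They then play the most common action among their neighbors at the previous date, with ties broken by fair coins. Let $\delta_t^{\rm maj}$ be their error probability.

\begin{proposition}\label{majprop}
For $d\ge5$ there is $C$, independent of $t$, such that
\[
\log(1/\delta_t^{\rm maj})\le C\,(\lceil d/2\rceil-1)^t .
\]
Hence, if $d\ge d_0(M,\frac14)$ is even, then $\delta_t<\delta_t^{\rm maj}$ for all large $t$.
\end{proposition}

\begin{proof}
Let $k=\lceil d/2\rceil\ge3$. Take a subtree of depth $t$ in which the root has $k$ children and the other internal vertices have $k-1$. Suppose that all its vertices start with the wrong action, and that the coins of a vertex at depth $j$ favor the wrong action at dates $1,\dots,t-j$. By induction on $s$, each vertex at depth at most $t-s$ is wrong at date $s$. In particular, the root is wrong at date $t$.

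There are at most $2(k-1)^j$ vertices at depth $j$. So this event has probability at least
\[
\exp\Big(-\sum_{j=0}^t2(k-1)^j\,(L+t-j)\Big)\ge\exp\big(-C(k-1)^t\big).
\]
For even $d$, we have $k-1=d/2-1<(d-1)/2-1/4$, and Theorem \ref{rate} applies.
\end{proof}

For odd $d$, the base in Proposition \ref{majprop} is $(d-1)/2$. Theorem \ref{rate} matches it up to $\eta$, which is not enough to rank the two error probabilities.

\section{Conclusion}\label{concl}

On regular trees of large degree, Bayesian agents learn doubly exponentially fast. Feedback does not stop this, because agents stay responsive and responsiveness caps the weight of any single neighbor.

For degrees between five and our threshold, we prove only an exponential rate, and only when learning occurs. A few children may then be unable to steer an agent against her parent, so that some records could become highly persuasive. Whether this happens, and whether it slows learning, is open.

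\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Backhausz, \'A., B.~Szegedy and B.~Vir\'ag (2015). Ramanujan graphings and correlation decay in local algorithms. \emph{Random Structures \& Algorithms} 47.
\item Banerjee, A. and D.~Fudenberg (2004). Word-of-mouth learning. \emph{Games and Economic Behavior} 46.
\item Gale, D. and S.~Kariv (2003). Bayesian learning in social networks. \emph{Games and Economic Behavior} 45.
\item Harel, M., E.~Mossel, P.~Strack and O.~Tamuz (2021). Rational groupthink. \emph{Quarterly Journal of Economics} 136.
\item H\k{a}z\l{}a, J., A.~Jadbabaie, E.~Mossel and M.~A.~Rahimian (2021). Bayesian decision making in groups is hard. \emph{Operations Research} 69.
\item Hoory, S., N.~Linial and A.~Wigderson (2006). Expander graphs and their applications. \emph{Bulletin of the American Mathematical Society} 43.
\item Huang, W., P.~Strack and O.~Tamuz (2024). Learning in repeated interactions on networks. \emph{Econometrica} 92.
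\item Kanoria, Y. and A.~Montanari (2011). Majority dynamics on trees and the dynamic cavity method. \emph{Annals of Applied Probability} 21.
\item Kanoria, Y. and O.~Tamuz (2013). Tractable Bayesian social learning on trees. \emph{IEEE Journal on Selected Areas in Communications} 31. Earlier version: arXiv:1102.1398.
\item L\'evy, R., M.~P\k{e}ski and N.~Vieille (2022). Stationary social learning in a changing environment. arXiv:2201.02122.
\item Liu, S.~L. (2026). Faster than autarky. arXiv:2612.00118.
\item Mossel, E., A.~Sly and O.~Tamuz (2014). Asymptotic learning on Bayesian social networks. \emph{Probability Theory and Related Fields} 158.
\item Rosenberg, D., E.~Solan and N.~Vieille (2009). Informational externalities and emergence of consensus. \emph{Games and Economic Behavior} 66.
\item Rospuskova, O. (2026). Learning faster by watching others. arXiv:2612.04712.
\end{list}

\appendix
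\numberwithin{equation}{section}

\section{The exponential rate: Proof of Proposition \ref{expo}}\label{appA}

Fix $\varepsilon>0$. We use the following property of random $d$-regular bipartite graphs with $N$ vertices on each side (Hoory, Linial and Wigderson, 2006, Theorem 4.16). There is $\alpha>0$ such that, with probability tending to one, every set $S$ of at most $\alpha N$ left vertices has a neighborhood $\Gamma(S)$ of size at least $(d-1-\varepsilon)|S|$.

Fix $t$ with $2\delta_t<\alpha$, fix a state $\theta$, and let $w:=\prob_\theta(A_u(t)\ne\theta)<\alpha$. The expected number of cycles of any given length in these graphs is bounded. So we can choose a sequence of them with the expansion property in which all but $o(N)$ balls of radius $t+1$ are trees.

Give the vertices i.i.d.\ signals with law $\mu_\theta$. Let $S$ be the set of left vertices whose ball of radius $t$ is a tree and whose action at date $t$, computed with the tree strategies, is wrong. Each of these events depends on a bounded ball, so $|S|/N\to w$ in probability. Let $k_v$ be the number of neighbors of a right vertex $v$ in $S$. When $|S|\le\alpha N$,
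\[
\sum_v(k_v-1)^+=d|S|-|\Gamma(S)|\le(1+\varepsilon)|S| .
\]
Divide by $N$, take expectations and let $N\to\infty$. On the tree, the number $k$ of an agent's neighbors who are wrong at date $t$ therefore satisfies $\E_\theta(k-1)^+\le(1+\varepsilon)w$.

Following the majority errs with probability $1$ if $k>d/2$, with probability $1/2$ if $k=d/2$, and never otherwise. For $d\ge4$, this is at most $(k-1)^+/\lfloor d/2\rfloor$. A Bayesian agent does at least as well, and averaging over $\theta$ gives the result. \qed

\section{The responsiveness result: Proof of Theorem \ref{cap}}\label{appB}

Constants in $O(\cdot)$ depend only on $M$, and in particular not on $t$. We take $n$ larger than a threshold that depends only on $M$ and $z$. Set $\varphi:=1/(4M)$ and $f:=\lfloor\varphi n\rfloor$.

For records $\rho$ of date $t\ge1$ and inputs $\sigma$, define
\[
m_t:=\max_\sigma\min_\rho c(\rho\mid\sigma),\qquad
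a_t^{=}:=\min_{\rho_t=\sigma_{t-1}}c(\rho\mid\sigma),\qquad
a_t^{\ne}:=\min_{\rho_t\ne\sigma_{t-1}}c(\rho\mid\sigma).
\]
Let $h_t$ be the harmonic mean of $a_t^=$ and $a_t^{\ne}$. All four numbers lie in $[a_t,b_t]$. Finally, set $p_1:=3L$ and $p_{t+1}:=b_t+1$.

We prove by induction that $b_t<\infty$ and that the following statement $H(t)$ holds:
\begin{itemize}
\item[(a)] $Q_{\rho_t}(\rho\mid\sigma)\ge e^{-p_t}$ for all records $\rho$ of date $t$ and all inputs $\sigma$;
\item[(b)] $\max(L,t+2)\le p_t\le4Ma_t/n$;
\item[(c)] $b_t\le(1+z)a_t$ and $m_t\le(1+z-\varphi z/2)a_t$.
\end{itemize}
Under $H(t)$, every record of date $t$ has probability at least $e^{-b_t}$ in both states, and
\begin{equation}\label{ev}
c(\rho\mid\sigma)-p_t\le\rho_t\,e(\rho\mid\sigma)\le c(\rho\mid\sigma).
\end{equation}
Since $p_t=O(a_t/n)$, this yields the theorem.

\subsection{The first date}

Fix $\sigma=(\sigma_0,\sigma_1)$ and $\tau=(\tau_0)$, and let $\theta:=-\sigma_1$. Let $S$ be $\theta$ times the total evidence of the children's initial actions. Let $\lambda\in(0,1)$ minimize $\sum_yq_\theta(y)^{1-\lambda}q_{-\theta}(y)^\lambda$, so that $\E_\theta e^{-\lambda S}=e^{-n\chi}$.

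Playing $\sigma_1$ requires $\theta\Lambda\le0$, so its indicator is at most $e^{-\lambda\theta\Lambda}$. The agent's own signal contributes a factor $\E_\theta e^{-\lambda\theta\ell}\le1$, and her parent a factor at most $e^L$. Hence $c(\sigma\mid\tau)\ge n\chi-L$.

Conversely, she plays $\sigma$ if her signal lies in the event of \eqref{defL} for $y=\sigma_0$, and $S<-2L$. Tilt the law of the children's actions by the density $e^{n\chi-\lambda S}$. Then $S$ is a sum of $n$ i.i.d.\ centered terms whose absolute values lie in $[g,L]$. Since $L/g\le M$, the Berry--Esseen theorem shows that $\{-L\sqrt n\le S<-2L\}$ has tilted probability at least $1/4$ for large $n$. Its original probability is then at least $\frac14e^{-n\chi-L\sqrt n}$. Hence $c(\sigma\mid\tau)\le n\chi+L(\sqrt n+3)$.

Since $L\le M\chi$, we obtain
\begin{equation}\label{base}
a_1,\ b_1=n\chi\,\big(1+O(n^{-1/2})\big).
\end{equation}
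This gives (b) and (c) for $t=1$. For (a), note that $Q_{\rho_1}(\rho\mid\sigma)\ge e^{-L}-e^{-a_1}\ge e^{-3L}$.

\subsection{A lower bound on prices}

\begin{lemma}\label{low}
Under $H(t)$,
\begin{align}
a_{t+1}&\ge\big(n/2-O(1)\big)a_t,\label{alow}\\
h_{t+1}&\ge\big(n/2-z/2-O(1/n)\big)h_t-n(t+1).\label{hlow}
\end{align}
\end{lemma}

\begin{proof}
Fix $\sigma$ of date $t+1$ and $\tau$ of date $t$. Let $\theta:=-\sigma_{t+1}$ and $y:=\sigma_{t-1}$. The children's input is $\sigma^{t-1}$, which we omit from the notation. Let $\lambda_0:=a_t^{\ne}/(a_t^=+a_t^{\ne})$, so that $\lambda_0a_t^==(1-\lambda_0)a_t^{\ne}=h_t/2$.

The $2^t$ records ending in $y$ have total $Q_{-y}$-probability at most $2^te^{-a_t^=}$. Those ending in $-y$ have total $Q_y$-probability at most $2^te^{-a_t^{\ne}}$. H\"older's inequality on each group gives
\[
\sum_\rho Q_{-y}(\rho)^{\lambda_0}Q_y(\rho)^{1-\lambda_0}\le2^{t+1}e^{-h_t/2}.
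\]
Let $\lambda:=\lambda_0$ if $\theta=y$, and $\lambda:=1-\lambda_0$ otherwise. The left side then equals $\sum_\rho Q_\theta(\rho)e^{-\lambda\theta e(\rho)}$. By (c),
\[
\frac1{2+z}\le\lambda\le\frac{1+z}{2+z}.
\]
In \eqref{rec}, bound $\mathbf 1_\sigma$ by $e^{-\lambda\theta\Lambda}$. The agent's own signal contributes a factor at most one, so
\[
c(\sigma\mid\tau)\ge Y+\lambda\theta\,e(\tau\mid\sigma^{t-1}),\qquad\text{where }Y:=n(h_t/2-t-1).
\]
By \eqref{ev}, $\theta e(\tau\mid\sigma^{t-1})$ is at least $-b_t$ if $\tau_t=\sigma_{t+1}$, and at least $a_t-p_t$ otherwise. Hence
\[
a_{t+1}^=\ge Y-\frac{(1+z)^2}{2+z}\,a_t,\qquad
a_{t+1}^{\ne}\ge Y+\frac{a_t-p_t}{2+z}.
\]
Since $h_t\ge a_t$ and $n(t+1)\le np_t\le4Ma_t$, this proves \eqref{alow}.

The two right-hand sides have average $w\ge Y-za_t/2-p_t/4\ge na_t/3$, and they differ by $O(a_t)$. Their harmonic mean is therefore $w-O(a_t^2/w)=w-O(a_t/n)$. The harmonic mean is increasing in each argument, and $p_t=O(a_t/n)$, so \eqref{hlow} follows.
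\end{proof}

\subsection{An upper bound on prices}

\begin{lemma}\label{up}
Assume $H(1),\dots,H(t)$. Let $\sigma$ be any record of date $t+1$ and $\tau$ any record of date $t$. Let $\alpha:=\min_\rho c(\rho\mid\sigma^{t-1})$, where $\rho$ ranges over records of date $t$. Then
\begin{equation}\label{upper}
c(\sigma\mid\tau)\le\tfrac12\big[f\alpha+(n-f+3)b_t\big]+\tfrac32(np_t+L).
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta:=-\sigma_{t+1}$. We exhibit one term of \eqref{rec}. The agent's signal lies in the event of \eqref{defL} for $y=\sigma_0$. Of her children, $f$ play a record of price $\alpha$. The other $n-f$, whom we call swing children, play $\sigma_{s+1}$ at each date $s\le t-1$. Their last actions are chosen below.

\emph{Dates $1$ to $t$.} Suppose that the agent has played $\sigma^s$, where $s\le t-1$, and let $\Lambda$ be her log-likelihood ratio at date $s+1$. If $s=0$, then
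\[
\sigma_1\Lambda\ge(n-f)g-(f+2)L\ge g\,(n/2-2M)>0 ,
\]
because $L\le Mg$ and $f\le n/(4M)$. If $s\ge1$, then \eqref{ev} and $H(s)$ give
\[
\sigma_{s+1}\Lambda\ge(n-f)(a_s-p_s)-(f+1)b_s-L\ge\big(\tfrac34n-\tfrac{1.1}4n-O(1)\big)a_s>0 .
\]
So she plays $\sigma^t$.

\emph{Date $t+1$.} Let $W$ be the total price of the children's records that end in $-\theta$, and $R$ that of the records that end in $\theta$. By \eqref{ev},
\[
-\theta\Lambda\ge W-R-T,\qquad\text{where }T:=np_t+b_t+L=O(a_t).
\]
If all swing children end in $\theta$, then $W-R\le fb_t-(n-f)a_t<0$. If they all end in $-\theta$, then $W-R\ge(n-f)a_t-fb_t>T$. Changing the last action of one swing child changes $W-R$ by at most $2b_t$. So we can choose their last actions such that
\[
T<W-R\le T+2b_t .
\]
The agent then plays $-\theta=\sigma_{t+1}$. Since $W+R\le f\alpha+(n-f)b_t$, we have
\[
2W\le f\alpha+(n-f+3)b_t+np_t+L .
\]

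In state $\theta$, the records that end in $-\theta$ contribute a factor $e^{-W}$ to \eqref{rec}. By (a), the others contribute at least $e^{-np_t}$. The signal contributes at least $e^{-L}$. Hence $c(\sigma\mid\tau)\le W+np_t+L$, which gives \eqref{upper}.
\end{proof}

\subsection{Conclusion}

Assume $H(1),\dots,H(t)$. Lemma \ref{up} shows that $b_{t+1}<\infty$. We divide \eqref{upper} by \eqref{alow}, using $f/n=\varphi+O(1/n)$ and $np_t+L+b_t=O(a_t)$:
\[
\frac{c(\sigma\mid\tau)}{a_{t+1}}\le\frac{\varphi\alpha+(1-\varphi)b_t}{a_t}+O(1/n).
\]

For every $\sigma$, we have $\alpha\le m_t$. By (c),
\[
\frac{b_{t+1}}{a_{t+1}}\le1+z-\frac{\varphi^2z}2+O(1/n)\le1+z .
\]
For every $\tau$, we may also choose $\sigma$ so that $\sigma^{t-1}$ is an input at which the price $a_t$ is attained. Then $\alpha=a_t$, and so
\[
\frac{m_{t+1}}{a_{t+1}}\le1+z-\varphi z+O(1/n)\le1+z-\frac{\varphi z}2 .
\]
This proves (c) at date $t+1$.

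Next, $p_{t+1}=b_t+1\ge p_t+1\ge\max(L,t+3)$. Using \eqref{alow}, $z\le1/10$ and $1\le p_t=O(a_t/n)$,
\begin{equation}\label{pbound}
np_{t+1}\le\big(2(1+z)+O(1/n)\big)a_{t+1}\le2.3\,a_{t+1}.
\end{equation}
This proves (b).

Finally, let $\sigma$ be a record of date $t+1$ and $\theta:=\sigma_{t+1}$. In state $\theta$, its prefix $\sigma^t$ has probability at least $e^{-b_t}$, and the other continuation of that prefix has probability at most $e^{-a_{t+1}}$. Since $a_{t+1}\ge b_t+1$,
\[
Q_\theta(\sigma\mid\tau)\ge e^{-b_t}-e^{-a_{t+1}}\ge e^{-b_t-1}.
\]
This proves (a) and completes the induction. \qed

\section{The rate of learning: Proof of Theorem \ref{rate}}\label{appC}

We keep the notation of Appendix \ref{appB}, with $z:=\min(\eta/2,1/10)$.

\paragraph{From prices to errors} Apply part 3 of Lemma \ref{cavity} in state $\theta$. There are $2^{2t+1}$ pairs of records $(\sigma,\rho)$ with $\rho_t=-\theta$, and each has probability at most $e^{-a_t}$. Any such pair with $\sigma_t=\theta$ has probability at least $e^{-b_t-p_t}$. Since $t+2\le p_t=O(a_t/n)$,
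\begin{equation}\label{sandwich}
\big(1-O(1/n)\big)a_t\le\log(1/\delta_t)\le\big(1+O(1/n)\big)b_t .
\end{equation}

\paragraph{Lower bound} By \eqref{base}, \eqref{alow} and $\chi\ge1/M$, we have $h_t\ge a_t\ge(n/3)^t/M$. So $n(t+1)$ is $O(h_t)$ for $t=1$, and $O(h_t/n)$ for $t\ge2$. Inequality \eqref{hlow} then gives
\[
h_2\ge\big(n/2-O(1)\big)h_1,\qquad h_{t+1}\ge(n/2-z)h_t\quad\text{for }t\ge2 .
\]
Moreover $a_t\ge b_t/(1+z)\ge h_t/(1+z)$, and $h_1\ge a_1$. With \eqref{base} and \eqref{sandwich},
\[
\log(1/\delta_t)\ge\frac{1-O(n^{-1/2})}{1+z}\,n\chi\,(n/2-z)^{t-1}.
\]
For large $n$, this implies the lower bound of the theorem.

\paragraph{Upper bound} Use \eqref{upper} with $\alpha\le b_t$. For $t=1$, it gives $b_2\le(n/2+O(1))b_1$. For $t\ge2$, \eqref{pbound} and $L\le p_t$ give
\[
b_{t+1}\le\frac{n+3}2\,b_t+\frac32\big(2.3+O(1/n)\big)a_t\le\Big(\frac d2+5\Big)b_t .
\]
With \eqref{base} and \eqref{sandwich}, this yields
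\[
\log(1/\delta_t)\le\big(1+O(n^{-1/2})\big)\,n\chi\,(d/2+5)^{t-1},
\]
which implies the upper bound for large $n$. \qed

\end{document}
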